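\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath,booktabs,cite}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\qnp}{\textsc{Queue Number}}
\newcommand{\rel}[1]{\mathsf{#1}}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\Ack}{Ack}
\DeclareMathOperator{\spn}{sp}

\title{Tight Bounds for Queue Layouts\\ Parameterized by Treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{queue number} at most $h$ if its vertices can be ordered, and its edges split into $h$ classes, so that no edge is nested inside another edge of its class. Testing this is fixed-parameter tractable with respect to the treedepth $k$. However, the known dependence on $k$ is a tower of exponentials for $h=1$ and has no explicit bound for $h\ge2$. We determine this dependence for every $h$, up to a constant factor in $k$. For one queue we give an algorithm with running time $2^{2^{\bigoh(k)}}\cdot n$, which is optimal under the Exponential Time Hypothesis. For arbitrary $h$ we achieve $\Ack(\bigoh(k))\cdot n$, where $\Ack$ is Ackermann's function. This is also optimal: for every fixed $h\ge2$, the problem is NP-complete on graphs whose treedepth is of order inverse Ackermann of $n$. Thus no primitive recursive dependence is possible unless $\mathrm{P}=\mathrm{NP}$.
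\end{abstract}

\section{Introduction}

In an \emph{$h$-queue layout} of a graph $G$, the vertices are placed along a line and each edge is put into one of $h$ \emph{queues}, so that no edge lies strictly inside another edge of its queue~\cite{HR92}. The least such $h$ is the \emph{queue number} $\qn(G)$. This parameter models first-in-first-out processing and controls the volume of three-dimensional grid drawings~\cite{DMW05}. It is bounded on every proper minor-closed class~\cite{DJMMUW20}.

We study the problem \qnp\ of deciding whether $\qn(G)\le h$, and write $h$-\qnp\ when $h$ is fixed. Heath and Rosenberg~\cite{HR92} showed that $1$-\qnp\ is NP-complete, and Bekos et al.~\cite{outer} recently showed that it remains so on graphs of pathwidth at most $5$. The positive results therefore concern more restrictive parameters, above all the \emph{treedepth} $k$. Bhore, Ganian, Montecchiani and N\"ollenburg~\cite{BGMN} solved $1$-\qnp\ in time $f(k)\cdot n$, where $f(k)$ is a tower of exponentials of height $k$, and asked about larger $h$. Depian, Fink, Ganian and Surianarayanan~\cite{DFGS} handled all $h$ for the larger parameter vertex integrity. Finally, Depian, Ganian, Greilhuber, Gr\"undel and Wietheger~\cite{SNP} obtained time $f(k)\cdot n$ for all $h$ from a metatheorem for Strict NP. Their function $f$ is computable, but they obtain no closed-form bound on it.

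We determine how fast $f$ has to grow. The answer changes abruptly between one queue and two.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
 & previous $f(k)$ & new $f(k)$ & impossible\\
\midrule
$h=1$ & tower~\cite{BGMN} & $2^{2^{\bigoh(k)}}$ & $2^{2^{o(k)}}$, under ETH\\
$h\ge2$ & computable~\cite{SNP} & $\Ack(\bigoh(k))$ & $\Ack(o(k))$, if $\mathrm P\ne\mathrm{NP}$\\
\bottomrule
\end{tabular}
\end{center}

Our first result lowers the tower in the main theorem of~\cite{BGMN} to two exponentials (Section~\ref{sec:one}). We also prune the graph, but we compare subtrees by the numbers of levels on which they can be drawn, and not up to isomorphism. Related pruning was used for weakly leveled planarity by Bekos et al.~\cite{weakly}. For leveled planar drawings, a special case of $1$-queue layouts, a doubly exponential bound already follows from Dujmovi\'c et al.~\cite{layered}. The matching lower bound is a direct consequence of~\cite{outer}.

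Our second result is the first explicit bound for arbitrary $h$ (Section~\ref{sec:many}). It combines the Ramsey pruning of~\cite{DFGS} and the blocks of~\cite{BGMN} with the observation that the number of blocks can be bounded independently of the size of a subtree.

Our third result shows that the Ackermannian bound cannot be avoided, even for $h=2$ (Section~\ref{sec:hard}). The conclusion is in the spirit of the non-elementary lower bounds of Frick and Grohe~\cite{FG04}, but it concerns a single problem in NP and excludes all primitive recursive functions. The iteration scheme is reminiscent of the computation of Ackermann's function by Petri nets~\cite{MM81}.

\section{Preliminaries}

Input graphs are connected, since components can be laid out one after another. We write $[r]=\{1,\dots,r\}$, and $g^{(r)}$ for the $r$-fold iterate of a function $g$. An $h$-queue layout consists of a vertex order $\prec$ and a map $\sigma\colon E\to[h]$ such that no edges $uv,u'v'$ with $\sigma(uv)=\sigma(u'v')$ \emph{nest}, that is, satisfy $u\prec u'\prec v'\prec v$. The \emph{slot} of an edge $uv$ at $u$ consists of $\sigma(uv)$ and the direction, left or right, from $u$ to $v$. There are $2h$ slots. The absence of nestings means that, whenever $uv$ at $u$ and $u'v'$ at $u'$ have the same slot,
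\begin{equation}\label{eq:mono}
u\prec u' \quad\Longrightarrow\quad v\preceq v'.
\end{equation}
The Exponential Time Hypothesis (ETH) states that \textsc{3-Sat} on $n$ variables cannot be solved in time $2^{o(n)}$.

\medskip\noindent\textbf{Treedepth.}
A \emph{treedepth decomposition} of $G$ is a rooted forest on $V(G)$ in which the ends of every edge of $G$ are ancestor and descendant. The \emph{treedepth} is the least possible height, counted in vertices.

\begin{proposition}[\cite{NO12,RRSS}]\label{pro:td}
A graph of treedepth $k$ has no path on $2^k$ vertices, and a decomposition of height $k$ can be found in time $2^{\bigoh(k^2)}\cdot n$. Graphs of bounded pathwidth have treedepth $\bigoh(\log n)$.
\end{proposition}

For a vertex $t$ of a decomposition $T$, let $C_t$ be the vertex set of the subtree of $t$, and let $P_t$ be the set of proper ancestors of $t$. We may assume that every $C_t$ induces a connected graph: recursively take the topmost vertex of each component as its root. Ordering $T$ in preorder and using one queue for each depth of the upper end of an edge shows that $\qn(G)\le k$.

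\medskip\noindent\textbf{Ackermann's function.}
Let $\Ack_1(n)=2n$, $\Ack_{j+1}(n)=\Ack_j^{(n)}(1)$ and $\Ack(j)=\Ack_j(3)$. The function $\Ack$ eventually exceeds every primitive recursive function. A function is \emph{elementary} if it is bounded by a tower of exponentials of fixed height; such a function is bounded by some $\Ack_c$ for $n\ge3$. We have $\Ack_j(1)=2$ and $\Ack_j(n)\ge 2n$. For $n\ge4$ this gives
\begin{equation}\label{eq:ack}
\Ack_j^{(2)}(n)\le\Ack_{j+1}(n),\quad
\Ack_j^{(r)}(n)\le\Ack_{j+1}(n+r),\quad
\Ack_j(n)\le\Ack(j+n).
\end{equation}
The inverses are $\alpha_j(m)=\min\{n\ge 1:\Ack_j(n)\ge m\}$ and $\alpha(m)=\min\{j:\Ack(j)\ge m\}$. Thus $\alpha_j(m)\le\alpha_1(m)=\lceil m/2\rceil$, and $\alpha_j(m)=1$ exactly for $m\le2$. For $m\ge2$, the value $\alpha_{j+1}(m)$ is the number of applications of $\alpha_j$ that take $m$ to~$1$.

\medskip\noindent\textbf{Parallel copies.}
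Suppose that a layout contains disjoint copies $K^1,K^2,K^3$ of a connected graph $K$, and a set of further vertices called \emph{anchors}. Write $v^i$ for the copy of $v$ in $K^i$. The copies are \emph{parallel} if corresponding vertices are adjacent to the same anchors, and corresponding edges, including those to anchors, have the same slots. By~\eqref{eq:mono} and connectivity, parallel copies can be numbered so that $v^1\prec v^2\prec v^3$ for all $v$; this argument is from~\cite{BGMN}. Two vertices $u,v$ of $K$, possibly equal, are \emph{close} if $u^i\prec v^j$ and $v^i\prec u^j$ whenever $i<j$.

\begin{lemma}\label{lem:close}
Let $u,v$ be close, and let $uu'$ at $u$ and $vv'$ at $v$ have the same slot. Then $u'$ and $v'$ are either close vertices of $K$ or the same anchor.
\end{lemma}
\begin{proof}
If $u'$ is an anchor, apply~\eqref{eq:mono} to $u^1\prec v^2\prec u^3$. It shows that the edge at $v^2$ also ends in $u'$. The case that $v'$ is an anchor is symmetric. Otherwise~\eqref{eq:mono} gives $u'^i\prec v'^j$ and $v'^i\prec u'^j$ for $i<j$.\qed
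\end{proof}

\section{One Queue}\label{sec:one}

In this section we prove the following.

\begin{theorem}\label{thm:one}
Given an $n$-vertex graph of treedepth $k$, one can find a $1$-queue layout, or decide that none exists, in time $2^{2^{\bigoh(k)}}\cdot n$. Unless ETH fails, the problem cannot be decided in time $2^{2^{o(k)}}\cdot n^{\bigoh(1)}$.
\end{theorem}

\subsection{Algorithm Description}

Put $L=2^k$. A \emph{level drawing} places the vertices on at most $L$ horizontal lines, numbered $0,1,\dots$, and draws every edge as a segment between consecutive levels, without crossings. Whether two edges cross depends only on the orders within the levels.

To obtain a \emph{split graph} of $G$, choose distinct vertices $p_0,\dots,p_\ell$ with $\ell\le L-2$, replace each $p_i$ by two \emph{halves} $p_i^-,p_i^+$, and give each edge at $p_i$ to one of the halves. A level drawing of the split graph is \emph{framed} if each $p_i^-$ is last on level $i$ and each $p_i^+$ is first on level $i+1$. The next lemma restates the characterization of Heath and Rosenberg~\cite{HR92} in a convenient form.

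\begin{lemma}\label{lem:split}
$G$ has a $1$-queue layout if and only if some split graph of $G$ has a framed drawing.
\end{lemma}
\begin{proof}
Concatenating the levels of a framed drawing gives an order without nestings. Merging the consecutive vertices $p_i^-,p_i^+$ creates none.

Conversely, take a $1$-queue layout. Let $p_0$ be its first vertex, and let $p_{i+1}$ be the rightmost neighbor of a vertex $x\preceq p_i$, until $p_\ell$ is the last vertex. The distance from $p_0$ to $p_i$ is at least $i$, so $\ell\le L-2$. Let $V_0=\{p_0\}$ and $V_i=\{v:p_{i-1}\prec v\preceq p_i\}$. An edge with left end in $V_i$ has its right end in $V_i\cup V_{i+1}$. An edge inside $V_i$ ends at $p_i$, since it would otherwise nest with the edge defining $p_i$. Give these edge ends to $p_i^+$, and all other ends at $p_i$ to $p_i^-$. Let level $i$ consist of $p_{i-1}^+$ followed by $V_i$, with $p_i^-$ in place of $p_i$. Two edges that cross in this drawing would nest in the layout.\qed
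\end{proof}

Let $C$ be a connected vertex set with neighborhood $A$. A \emph{$j$-drawing} of $C$ is a level drawing, on levels $0,\dots,j$, of $G[C\cup A]$ without the edges inside $A$, such that one of the following holds:
\begin{itemize}
\item $A=\{a\}$, and $a$ is alone on level $0$;
\item $A=\{a,b\}$, and $a$ and $b$ are alone on levels $0$ and $j$, respectively.
\end{itemize}
Levels may be empty. The roles of $a$ and $b$ can be exchanged by reflection. Let $\spn(C)$ be the set of all $j<L$ for which $C$ has a $j$-drawing; it is empty if $|A|\ge3$. Our pruning rule is as follows, with $M=10kL$.

\begin{lemma}\label{lem:prune}
Let $1\le|A|\le k$, and let $\mathcal C$ be a family of components of $G-A$, each with neighborhood $A$. For every $J\subseteq[L]$ with $|J|\le4$, mark $M$ members $C\in\mathcal C$ with $\spn(C)\cap J=\emptyset$, or all such members if there are fewer. Let $G'$ arise from $G$ by deleting the unmarked members. Then $G'$ has a $1$-queue layout if and only if $G$ has one.
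\end{lemma}

We postpone the proof to Section~\ref{sub:prune}. Pruned graphs are handled by a sweep in the style of Saxe's bandwidth algorithm~\cite{Saxe}.

\begin{lemma}\label{lem:sweep}
Let $H$ have $N$ vertices, and suppose that deleting at most $L$ vertices always leaves at most $c$ components. Then a level drawing of $H$ on given levels, with prescribed first and last vertices on some of them, can be found in time $2^c\cdot N^{\bigoh(L)}$ if it exists.
\end{lemma}
\begin{proof}
We build the drawing by appending vertices at the right ends of the levels. A state consists of the set $X$ of placed vertices and the current last vertex of each nonempty level. Subject to the prescriptions, a vertex $v\notin X$ may be appended to level $i$ if
\begin{itemize}
\item the current last vertex of level $i$, if any, has all its neighbors in $X$, and
\item each neighbor of $v$ in $X$ is currently last on level $i-1$ or $i+1$.
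\end{itemize}
Only last vertices can have neighbors outside $X$. So $X$ consists of the last vertices and some of the components left by their deletion. Hence there are at most $2^c(N+1)^L$ states, and we search them all.

The rules never create a crossing. Suppose that $uw$ and $vx$ cross, with $u$ left of $v$ and $x$ left of $w$. By the first rule, $w$ is placed before $v$ and $v$ before $w$, which is absurd.

Conversely, fix a drawing and suppose that we have placed a prefix of each level. If some unfinished level satisfies the first rule, its next vertex can be appended. Otherwise, the last placed vertex of each unfinished level has an unplaced neighbor on an adjacent unfinished level. Then some two adjacent levels point to each other in this way, and the two edges involved cross. So every drawing can be built.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:one}]
Process $T$ bottom-up. At a vertex $t$, group the sets $C_c$ of its children $c$ by their neighborhoods, and apply Lemma~\ref{lem:prune} to each group. Every group keeps a member, so all remaining subtrees stay connected. Afterwards $t$ has at most $\Delta=2^k(L+1)^4M=2^{\bigoh(k)}$ children.

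A fully processed subtree has at most $\Delta^k=2^{\bigoh(k^2)}$ vertices. Deleting a set $Y$ from it leaves at most $(k|Y|+1)(\Delta+1)$ components. Indeed, the root, $Y$ and the ancestors of $Y$ are at most $k|Y|+1$ vertices, and the rest consists of connected subtrees hanging from them. Lemma~\ref{lem:sweep} thus computes each set $\spn(C_c)$, with the corresponding drawings, in time $2^{2^{\bigoh(k)}}$.

It remains to test the final graph $G^*$ by Lemma~\ref{lem:split}. There are $2^{2^{\bigoh(k)}}$ choices of $p_0,\dots,p_\ell$. For each of the $2^{\bigoh(k)}$ components of $G^*-\{p_0,\dots,p_\ell\}$, guess the parity of the level of one vertex. This determines the parities throughout the component. It also determines the half of $p_i$ that each edge from the component must use, because the two halves lie on levels of different parity. Guess the halves for the $\bigoh(L^2)$ edges among the $p_i$ as well, and apply Lemma~\ref{lem:sweep}. The total time is $2^{2^{\bigoh(k)}}\cdot n$. The construction of a layout of $G$ is described at the end of Section~\ref{sub:prune}.

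For the lower bound, $1$-\qnp\ is NP-hard on graphs of pathwidth at most $5$~\cite{outer}, and these have treedepth $\bigoh(\log n)$. A running time of $2^{2^{o(k)}}n^{\bigoh(1)}$ would solve these instances in time $2^{n^{o(1)}}$, contradicting ETH.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prune}}\label{sub:prune}

Deleting vertices preserves a layout. For the other direction, take a framed drawing of a split graph $H$ of $G'$. By Lemma~\ref{lem:split}, it suffices to insert the deleted components into it. Let $\hat A$ be the set of the at most $2k$ vertices of $H$ that come from $A$.

\paragraph{Few Components Are Bad.}
A marked component $C$ is \emph{bad} if it contains some $p_i$, or if some $a\in\hat A$ is joined to another vertex of its level by a path whose inner vertices lie in $C$. Otherwise it is \emph{good}.

At most $L$ components contain some $p_i$. For every other bad component, take such a path and stop it at its first return to the level of $a$. Classify these paths by $a$, by whether they run above or below $a$, and by whether they end left or right of $a$. Two paths of one class do not cross, so one lies in the region bounded by the other and by the level of $a$. They therefore reach different extreme levels. Hence at most $L+2k\cdot4\cdot L<M$ components are bad.

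\paragraph{Finding a Guide.}
Let $C$ be good. Its levels form an interval that contains none of its neighbors, and no two of its neighbors share a level. So $C$ has at most one neighbor directly below this interval, at most one directly above it, and no others. If it has two, they are at least two levels apart and thus are not halves of one vertex. Consequently $|A|\le2$, and $C$ appears as a $j$-drawing, where $C$ and its neighbors occupy exactly $j+1$ levels. Call $j$ the \emph{span} of $C$.

If $|A|=2$, let $J$ be the set of spans of the good components. A span is determined by the two neighbors in $\hat A$, so $|J|\le4$. If $|A|=1$, let $J$ contain only the largest span. If there is no good component, let $J=\emptyset$. In all cases, every good $C$ satisfies $\spn(C)\cap J\neq\emptyset$. So fewer than $M$ marked components have $\spn(C)\cap J=\emptyset$, and by the marking rule no deleted component has this property. Thus every deleted component $C$ has a $j$-drawing, where $j$ is the span of some good component $C'$.

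\paragraph{Reinsertion.}
Say that $C'$ lies above its neighbor $a$, and number the levels so that $a$ is on level $0$. If $|A|=2$, let $b$ be its neighbor on level $j$. Take a path $\gamma$ from $a$ through $C'$ that reaches level $j$ only at its end. It divides the strip between levels $0$ and $j$ into a left and a right side. Call $a$, $b$ and the vertices of $C'$ \emph{middle} vertices. Every other vertex of the strip, and every edge of the strip not incident to $C'$, lies on one of the two sides.

Reorder each level of the strip by listing its left, middle and right vertices in turn, keeping the order within each group. This creates no crossing inside the strip. On levels $0$ and $j$ the vertices outside $C'$ keep their order, and no edge at $C'$ leaves the strip. So no crossing arises elsewhere either.

Now insert the $j$-drawing of $C$ directly to the right of $C'$ on every level, with $a$ and $b$ shared. Again there is no crossing. A vertex $p_i^+$ in the strip, other than $a$ or $b$, is a left vertex and stays first; similarly, $p_i^-$ stays last. The drawing is therefore still framed. No vertex has changed its level, so we can repeat this step for every deleted component. This proves the lemma.\qed

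\paragraph{Constructing the Layout.}
We undo the deletions from the root of $T$ downwards. To avoid redrawing a large graph repeatedly, for each group and each $j\in J$ we insert only a placeholder, namely a path with one vertex per level. Each deleted component, in its pruned form and with its $j$-drawing, is then processed separately in the same way. This is valid because the argument above applies to any level drawing, changes no levels, and inserts vertices only on levels occupied by a good component. Each step thus handles a drawing of size $2^{\bigoh(k^2)}$. Finally, we replace each placeholder vertex by the concatenation of the corresponding levels of the components it represents. With linked lists, the total time is $2^{2^{\bigoh(k)}}\cdot n$.

\section{Arbitrarily Many Queues}\label{sec:many}

We now drop the restriction on $h$.

\begin{theorem}\label{thm:many}
Given an $n$-vertex graph of treedepth $k$, a queue layout with the minimum number of queues can be computed in time $\Ack(\bigoh(k))\cdot n$.
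\end{theorem}

\subsection{Algorithm Description}

We try every $h\le k$. For a vertex $t$ of $T$, a \emph{$t$-pattern} $Q$ is a linearly ordered set consisting of $P_t$ and at most $(2h)^{2^k}$ further elements, called \emph{blocks}, together with a set of triples $(\beta,\beta',q)$, where $\beta\le\beta'$ are elements of $Q$ and $q\in[h]$. Up to renaming blocks, the number of patterns is elementary in $k$.

A set $K\subseteq C_t$ \emph{realizes} $Q$ if there are an $h$-queue layout of $G[K\cup P_t]$ without the edges inside $P_t$, and a weakly increasing map $\pi\colon K\cup P_t\to Q$, such that
\begin{itemize}
\item $\pi$ fixes the vertices of $P_t$ and maps $K$ to blocks, and
\item $(\pi(u),\pi(v),\sigma(uv))$ is a triple of $Q$ for every edge $uv$ with $u\prec v$.
\end{itemize}
For the root $t$, the set $C_t$ realizes the pattern with one block and all triples if and only if $\qn(G)\le h$.

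A \emph{witness} for $t$ is a connected subset of $C_t$ that realizes the same $t$-patterns as $C_t$. We compute small witnesses bottom-up. Suppose that all proper descendants of $t$ have witnesses with at most $w$ vertices. Siblings $c$ whose sets $C_c$ realize the same patterns form a \emph{class}. Given $S\subseteq C_t$, a class is \emph{pending} if its parent is in $S$ and its members are not. A \emph{core} is a set obtained from $\{t\}$ by repeatedly adding a pending class. Its \emph{weight} $\nu$ is $|S|+w+k+4$ plus the number of pending classes.

\begin{lemma}\label{lem:ramsey}
There is an increasing elementary function $\theta$ with the following property. Let $S$ be a core of weight $\nu$ in which every pending class has at least $\theta(\nu)$ members. Let $K$ consist of $S$ and the witnesses of $\theta(\nu)$ members of each pending class. Then $K$ realizes the same $t$-patterns as $C_t$.
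\end{lemma}

We prove the lemma in Section~\ref{sub:ramsey}, and first derive the theorem from it.

\begin{proof}[of Theorem~\ref{thm:many}]
Start with $S=\{t\}$. While some pending class has fewer than $\theta(\nu)$ members, add it to $S$. Then take the set $K$ from Lemma~\ref{lem:ramsey}, and make it connected by adding a shortest path in $G[C_t]$ from each of its vertices to $t$. The result lies between $K$ and $C_t$, so it is a witness. Its size is elementary in the final weight. We find the patterns it realizes by brute force.

We bound the final weight by a standard argument on controlled sequences (cf.~\cite{FFSS}). One step raises the weight from $\nu$ to an elementary function of $\nu$, hence to at most $\Ack_c(\nu)$ for a constant $c\ge2$. We claim that a sequence of steps that adds only classes of depth greater than $k-i$ raises the weight from $\nu$ to at most $\Ack_{c+2i}(\nu)$. This is clear for $i=0$. For $i\geq 1$, the sequence adds at most $\nu$ classes of depth exactly $k-i+1$, since all of them were pending at its start. These steps cut it into at most $\nu+1$ sequences to which the induction hypothesis applies. With $j=c+2i-2$ and~\eqref{eq:ack}, the final weight is at most
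\[
\Ack_j^{(2\nu+2)}(\nu)\le\Ack_{j+1}(3\nu+2)\le\Ack_{j+1}^{(2)}(\nu)\le\Ack_{j+2}(\nu).
\]

The initial weight is elementary in $w+k$. So moving up one level of $T$ increases $w+k+4$ by at most one application of $\Ack_{2k+\bigoh(1)}$. By~\eqref{eq:ack}, after $k$ levels all witnesses have size $\Ack(\bigoh(k))$.

We store the classes with their sizes, and precompute a breadth-first search tree of every $G[C_t]$ in total time $\bigoh(k^2n)$. The work at each vertex of $T$ is then $\Ack(\bigoh(k))$. The proof of Lemma~\ref{lem:ramsey} is constructive. It turns a realization by $K$ into one by $C_t$, using one recursive call for each member of a pending class. Realizations are stored as one linked list per block and are combined by concatenation. Each vertex of $T$ is the root of at most one call, so a layout is found within the same time bound.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ramsey}}\label{sub:ramsey}

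Every pattern realized by $C_t$ is realized by $K$. Conversely, fix a layout and a map $\pi$ by which $K$ realizes $Q$.

\paragraph{Homogeneous Copies.}
Let there be $r$ pending classes. Number the classes, the chosen members of each class, and the vertices of each witness. Let $U_i$ be the union of the $i$-th witnesses of all classes. Color each pair $i<j$ by the full description of the layout and of $\pi$ on $S\cup P_t\cup U_i\cup U_j$, naming the vertices of $U_i$ and $U_j$ by their class and their number in the witness. The number of colors is elementary in $\nu$. By Ramsey's theorem, a suitable elementary $\theta$ gives $3r$ indices all of whose pairs have the same color. For the $a$-th class, keep the three witnesses with the $(3a-2)$-th, $(3a-1)$-th and $3a$-th of these indices. Delete all other witnesses.

Fix a pending class, and let $P=P_c$ for its members $c$. Its three witnesses $K^1,K^2,K^3$ are parallel copies with anchors $P$, and they satisfy the following.
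\begin{itemize}
\item[(a)] The order of $u^i$ and $v^j$ is the same for all $i<j$.
\item[(b)] The vertices $v^1,v^2,v^3$ have the same image under $\pi$, and every vertex outside $K^1\cup K^2\cup K^3$ lies on the same side of all three.
\end{itemize}

\paragraph{Regions.}
If $u$ is close to $v$ and $v$ is close to $x$, then $u^1\prec v^2\prec x^3$ and $x^1\prec v^2\prec u^3$. So closeness is an equivalence relation by (a). If $u$ and $v$ are not close, then by (a) we may assume $u^2\prec v^1$. Then also $u^3\prec v^1$, so all copies of $u$ precede all copies of $v$.

A \emph{region} consists of all copies of the vertices in one equivalence class. By (b) and the last remark, a vertex outside a region lies on the same side of the three copies of any $u$ in that class. Since $u^1\prec v^2\prec u^3$ for close $u,v$, every region is an interval of the layout on which $\pi$ is constant.

By Lemma~\ref{lem:close}, all edges with a given slot at a given region lead to a single region or a single anchor. As $K^1$ is connected and has no path on $2^k$ vertices, there are at most $(2h)^{2^k}$ regions. The regions and $P$, with the triples given by the edges at $K^1$, thus form a pattern $Q'$. It is realized by the witness $K^1$, and hence by $C_c$ for \emph{every} member $c$ of the class.

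\paragraph{Replacement.}
Fix an order of the members and a realization of $Q'$ for each of them. Replace the contents of each region by the concatenation, in that order, of the vertices that these realizations map to it. Every new edge has an old \emph{model}: an edge of the same queue between the same regions or anchors. We check that no two edges of a queue nest.

A new edge nests with an edge that has no end in these regions only if its model does. Two new edges of one member do not nest, because its realization is a layout. Finally, let $uv$ and $u'v'$ belong to different members and satisfy $u\prec u'\prec v'\prec v$. If $u$ and $u'$ lie in one region, the edges have the same slot there, so $v$ and $v'$ lie in one region too. But the members are ordered alike in both regions, a contradiction. The case that $v$ and $v'$ lie in one region is symmetric. In the remaining case the two models nest, again a contradiction.

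The regions of the other classes remain intervals, so we can treat all pending classes in turn. Extending $\pi$ by its value on each region gives a realization of $Q$ by $C_t$.\qed

\section{Hardness for Two or More Queues}\label{sec:hard}

Our last theorem shows that Theorem~\ref{thm:many} is tight.

\begin{theorem}\label{thm:hard}
For every fixed $h\ge2$, the problem $h$-\qnp\ is NP-complete on $n$-vertex graphs of treedepth $\bigoh(\alpha(n))$. Unless $\mathrm P=\mathrm{NP}$, it cannot be solved in time $f(k)\cdot n^{\bigoh(1)}$ with $f(k)=\Ack(o(k))$ or with $f$ primitive recursive.
\end{theorem}

\subsection{Reduction Description}

We reduce from the following \emph{packing problem}. Given positive integers $a_1,\dots,a_p$ and $B$ in unary, with $\sum a_i=N=qB\ge3$, can the $a_i$ be divided into $q$ groups of sum $B$? This is NP-complete, as it contains \textsc{3-Partition}~\cite{GJ}.

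A \emph{system} is a finite set $X$ with binary relations $R_1,\dots,R_t$, not all empty. A \emph{solution} is a linear order on $X$ under which every $R_c$ is \emph{monotone}: if $(x,y),(x',y')\in R_c$ and $x<x'$, then $y\le y'$. The reverse of a solution is a solution. We regard solutions as injective placements of $X$ on the real line. The \emph{graph} of the system joins any two distinct elements that form a pair of some relation.

\begin{lemma}\label{lem:system}
Given a packing instance, one can construct in polynomial time a system with at least $N$ elements that has a solution if and only if the instance is positive. It has $\bigoh(\alpha(N))$ relations, each element occurs in $\bigoh(1)$ of them, and its graph has treedepth $\bigoh(\alpha(N))$.
\end{lemma}

\begin{lemma}\label{lem:encode}
Fix $h\ge2$. Let a system have $t$ relations, let each element occur in at most $\delta$ of them, and let its graph have treedepth $\kappa$. One can construct in polynomial time a graph $G$ with at least $|X|$ vertices and treedepth $\bigoh(\delta\kappa+t+h)$ such that $\qn(G)\le h$ if and only if the system has a solution.
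\end{lemma}

\begin{proof}[of Theorem~\ref{thm:hard}]
Membership in NP is clear. The two lemmas give a polynomial reduction to graphs with $n\ge N$ vertices and treedepth $k=\bigoh(\alpha(N))$. For a function $f$ as in the theorem and large $N$, we have $f(k)\le\Ack(\alpha(N)-1)<N$. The assumed algorithm would thus solve the packing problem in polynomial time.\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:system}}

The idea is as follows. A chain of $m$ overlapping intervals, called a ruler, has room for at most $m$ gadgets. If exactly $m$ gadgets are present, consecutive ones must overlap, although no pair of a relation joins them. If each gadget carries two intervals, we obtain a ruler of length $2m$. A ruler can also line up $m$ larger gadgets so that each builds the ruler for the next. This iterates the previous construction $m$ times and costs only constant treedepth.

\paragraph{The Tree.}
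Let $d=\max\{2,\alpha(N)\}$. We define an ordered tree whose nodes have a \emph{rank} and a \emph{yield}. The root has rank $d$ and yield $N$. A node of yield at most $2$ is a leaf. A node of rank $j$ and yield $m\ge3$ has $\ell=\alpha_j(m)\ge2$ children $u_1,\dots,u_\ell$ of rank $j-1$, with the following yields.
\begin{itemize}
\item If $j=1$, all yields are $2$, except that the last is $1$ if $m$ is odd.
\item If $j\ge2$, the yields are $m_\ell=m$ and $m_{i-1}=\alpha_{j-1}(m_i)$. Thus $2=m_1<\dots<m_\ell$, the child $u_1$ is a leaf, and $u_{i+1}$ has exactly $m_i$ children.
\end{itemize}
The root has at most three children. Since $m_{i-1}\le\frac23m_i$, the yields of the children of a node sum to at most $3m$. So the tree has $\bigoh(3^dN)$ nodes, which is polynomial in~$N$.

Each non-root node $u$ has three elements $x_u,y_u,z_u$, and the relation $\rel{Step}$ contains $(x_u,y_u)$ and $(y_u,z_u)$. A leaf of yield $m$ has $m+1$ further elements, which form a directed path of $m$ pairs of $\rel{Step}$. These pairs are its \emph{links}. Define $\Lambda(u)$ to be the set of links of $u$ if $u$ is a leaf, the set of links of all its children if $u$ is an inner node of rank $1$, and $\Lambda(u_\ell)$ otherwise. Then $|\Lambda(u)|$ is the yield of $u$. Let $s_u$ be the start of the first path in $\Lambda(u)$, and $e_u$ the end of the last.

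We add one special node $\phi$, with the single element $x_\phi$, as the next sibling of the last child of the root. It is not counted among the children of the root. It has $2N$ children called \emph{cells}. A cell $c$ has two elements, with $(x_c,y_c)\in\rel{Step}$. The cells are divided into $q$ \emph{bins} of $B$ cells each and $p$ \emph{items} of $a_1,\dots,a_p$ cells. One cell of each bin and of each item is its \emph{head}.

\paragraph{The Relations.}
A relation \emph{separates} a family of nodes if it contains $(x_c,x_c)$ and $(y_c,x_c)$ for each member $c$. Then, in any solution,
\begin{equation}\label{eq:sep}
x_c<x_{c'}\quad\Longrightarrow\quad y_c<x_{c'}
\end{equation}
for members $c,c'$, because $x_{c'}<y_c$ would give $x_{c'}\le x_c$. A relation \emph{heads} a family by its member $c$ if it contains $(x_c,x_c)$, and $(y_c,x_{c'})$ for all other members $c'$. Besides $\rel{Step}$, the system has the following relations, which contain only the pairs required here.
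\begin{itemize}
\item $\rel{Sep}_1$ separates all non-root nodes other than $\phi$ and the item cells. $\rel{Sep}_2$ separates the item cells. $\rel{Sep}_3$ separates the family consisting of the heads of bins and the non-head cells of items.
\item $\rel{Head}_1$ heads the children of each inner node of rank at least $2$ by the first child, and each bin by its head. $\rel{Head}_2$ heads each item by its head.
\item $\rel{Emit}$ contains $(x_u,s_u)$ and $(z_u,e_u)$ for each node $u$ of rank $0$.
\item $\rel{Down}_j$, for $1\le j<d$, contains the following for each node $u$ of rank $j$ that has a next sibling $u'$: the pairs $(y_u,s_u)$ and $(z_u,e_u)$, and the pair $(x_{u'},x_c)$ for each child $c$ of $u'$.
\item $\rel{Top}$ contains the consecutive pairs of the sequence
\begin{equation}\label{eq:seq}
x_1,\ \ y_1,x_2,z_1,\ \ y_2,x_3,z_2,\ \ \dots,\ \ y_\ell,x_{\ell+1},z_\ell,
\end{equation}
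where the index $i\le \ell$ stands for the $i$-th child of the root and $\ell+1$ for $\phi$.
\end{itemize}

There are $d+\bigoh(1)$ relations, and each element occurs in $\bigoh(1)$ of them. To bound the treedepth, store each element at its node. Move the elements in~\eqref{eq:seq} to the root, move the element $y_u$ of every other first child $u$ to its parent, and hang each non-head cell below its head. Each node now stores $\bigoh(1)$ elements, and each pair lies on one root-to-leaf path. So the treedepth is $\bigoh(d)$.

\paragraph{Rulers.}
Fix a solution. A \emph{ruler} is a set of links $(l,r)$, each with $l<r$, such that the union of the intervals $[l,r]$ is an interval. A family of nodes is \emph{aligned} if it can be numbered so that $x_i<y_i<z_i$ for all $i$, and $y_i<x_{i+1}<z_i$ for all but the last $i$.

\begin{lemma}\label{lem:ruler}
Let a separated family of nodes have all its elements $x_c$ in the interval covered by a ruler of $m$ links. Then the family has at most $m$ members. Suppose that it has exactly $m$, numbered by increasing $x_c$. Then $x_i<y_i$, and $x_i$ lies in the link with the $i$-th smallest left end. If the members are not cells, they are aligned.
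\end{lemma}
\begin{proof}
Each $x_c$ lies inside a link $(l,r)$, and the monotonicity of $\rel{Step}$ gives $x_c<r<y_c$. By~\eqref{eq:sep}, no later member has its element $x$ in this link. This proves the bound. In the case of equality, every link contains exactly one $x_i$, and every $x_i$ lies in exactly one link $(l_i,r_i)$. Then $x_i<l_{i+1}$, so the $l_i$ increase.

Now $x_i<y_i$ gives $y_i<z_i$. For $i<m$, we have $x_i<y_i<x_{i+1}$ by~\eqref{eq:sep}, so $y_i$ lies inside some link $(l_j,r_j)$. Here $j>i$, because $r_j<y_j\le y_i$ for $j\le i$. From $l_j<y_i$ we get $z_i>r_j>x_j\ge x_{i+1}$.\qed
\end{proof}

\begin{lemma}\label{lem:amplify}
If the children of an inner node $u\neq\phi$ are aligned, then $\Lambda(u)$ is a ruler.
\end{lemma}
\begin{proof}
A monotone relation orders the elements of a directed path increasingly or decreasingly. So the links of a leaf $c$ form a ruler whenever $s_c<e_c$. We use induction on the rank $j$ of $u$. Let $c_1,\dots,c_\ell$ be its children in the order of alignment.

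If $j=1$, then $\rel{Emit}$ gives $s_{c_i}<e_{c_i}$ and $s_{c_i}<s_{c_{i+1}}<e_{c_i}$. So the paths of consecutive children overlap, and $\Lambda(u)$ is a ruler.

Let $j\ge2$. We show for $i=1,\dots,\ell$ that $c_i=u_i$ and that $\Lambda(u_i)$ is a ruler. Since $x_{u_1}<y_{u_1}$, the relation $\rel{Head}_1$ gives $c_1=u_1$. Since $y_{u_1}<z_{u_1}$, the relation $\rel{Down}_{j-1}$ gives $s_{u_1}<e_{u_1}$. This settles $i=1$.

Suppose that the statement holds up to some $i<\ell$. Then $c_{i+1}=u_{i'}$ for some $i'>i$, and $y_{u_i}<x_{u_{i'}}<z_{u_i}$. By $\rel{Down}_{j-1}$, all $m_{i'-1}$ children $c$ of $u_{i'}$ satisfy $s_{u_i}<x_c<e_{u_i}$. Lemma~\ref{lem:ruler}, applied to the ruler $\Lambda(u_i)$, gives $m_{i'-1}\le m_i$. Hence $i'=i+1$, equality holds, and the children of $u_{i+1}$ are aligned. By the induction on the rank, $\Lambda(u_{i+1})$ is a ruler. Finally, $\Lambda(u)=\Lambda(u_\ell)$.\qed
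\end{proof}

\paragraph{From a Solution to a Packing.}
By $\rel{Top}$, we may assume that the sequence~\eqref{eq:seq} is increasing. Then the children of the root are aligned, and Lemma~\ref{lem:amplify} gives a ruler of $N$ links. By $\rel{Down}_{d-1}$, it covers the element $x_c$ of every cell.

Number the bin cells, and separately the item cells, by their \emph{positions} $1,\dots,N$ from left to right. By Lemma~\ref{lem:ruler}, the two cells at position $i$ lie in the same link. The relation $\rel{Head}_1$ puts the head of a bin before its other cells. For heads with $x_c<x_{c'}$ we have $y_c<x_{c'}$, so it also puts the whole bin of $c$ before $c'$. Thus each bin occupies consecutive positions, starting with its head. The same holds for the items by $\rel{Head}_2$.

As in the proof of Lemma~\ref{lem:ruler}, two cells separated by $\rel{Sep}_3$ cannot lie in one link. So an item starts at each of the positions $1,B+1,2B+1,\dots$. This divides the items into $q$ groups of total size $B$.

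\paragraph{From a Packing to a Solution.}
Give each inner node $u$, including $\phi$, a \emph{zone}, and concatenate the zones in preorder. The zone of $u$ contains the elements $x_c,y_c,z_c$ of its children. If $u$ is not the root, it has a previous sibling $u^-$, and its zone also contains the elements of the links in $\Lambda(u^-)$. The element $x_\phi$ is in the zone of the root, as if $\phi$ were one more child. Every element lies in exactly one zone.

Let $\varepsilon=1/(10N)$. Order each zone by the following coordinates.
\begin{itemize}
\item The $i$-th path of links starts at $2i-1-i\varepsilon$ and advances in steps of $1$.
\item The $i$-th child has $x=i+\frac12+i\varepsilon$, \ $y=x+1$ and $z=x+2$.
\item In the zone of $\phi$, list the bin cells bin by bin, and the item cells item by item in the order of the packing, always with the head first. The $i$-th bin cell is placed like an $i$-th child, and the $i$-th item cell $\varepsilon/2$ further right.
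\end{itemize}

The relations $\rel{Step}$, $\rel{Sep}_i$, $\rel{Head}_i$ and $\rel{Top}$ stay within zones, so we check them zone by zone. $\rel{Step}$ is a translation by $1$. The elements of the children appear as in~\eqref{eq:seq}, and the intervals $[x,y]$ of children or cells with different indices are disjoint. This makes the other relations in this list monotone. For $\rel{Sep}_3$, note that it involves at most one cell per position, because an item starts wherever a bin starts.

The relation $\rel{Emit}$ maps the zone of each inner node of rank $1$ into the next zone. It sends $x_1<x_2<z_1<x_3<z_2<\cdots$ to $s_1<s_2<e_1<s_3<e_2<\cdots$, so it is monotone.

Finally, $\rel{Down}_j$ maps each triple $y_i<x_{i+1}<z_i$ into the zone of the $(i+1)$-th sibling. If that zone has $m$ links, then $s<1$ and $e\ge m+0.9$, while the elements $x_c$ lie between $1.5$ and $m+0.7$. So $\rel{Down}_j$ is monotone on each triple. Different triples are ordered like their target zones, since nodes of equal rank have disjoint subtrees. This completes the proof of Lemma~\ref{lem:system}.\qed

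\subsection{Proof of Lemma~\ref{lem:encode}}

\paragraph{Two Relations Suffice.}
Let $X^*=X\times\{0,\dots,t\}$, with the relations
\begin{align*}
R_1^*&=\{((x,c-1),(x,c)): x\in X,\ c\in[t]\},\\
R_2^*&=\{((x,c-1),(y,c)): (x,y)\in R_c,\ c\in[t]\}.
\end{align*}
A solution of the original system gives a solution for $X^*$ by concatenating $t+1$ copies of it. Conversely, $R_1^*$ forces all layers $X\times\{c\}$ to have the same order, and then $R_2^*$ makes every $R_c$ monotone.

\paragraph{The Graph.}
We define a graph $W$ with vertex classes $W_0,\dots,W_6$. Let $W_2=X^*$, and let $W_4=\{\bar x:x\in X^*\}$ be a second copy of it. The classes $W_1$, $W_3$ and $W_5$ have one vertex for each pair $(x,y)$ of the identity relation on $X^*$, of $R_1^*$, and of $R_2^*$, respectively. This vertex is adjacent to $x$ and $\bar y$. The class $W_0$ is a single vertex $o$ adjacent to all of $W_2$, and $W_6$ is a single vertex adjacent to all of $W_4$.

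The edges between $W_i$ and $W_j$ form the \emph{bundle} $ij$. The class $W_i$ is in $b_i$ bundles, where $(b_0,\dots,b_6)=(1,2,4,2,4,2,1)$. The graph $G$ consists of $\mu$ disjoint copies of $W$ and, for each $i$, of $2h-b_i$ \emph{anchors} adjacent to all vertices of $W_i$ in all copies. The constant $\mu$ depends only on $h$ and is chosen below.

To bound the treedepth, remove the $\bigoh(h)$ anchors, and then $W_0\cup W_6$ in each copy. For $x\in X$, its \emph{thread} consists of the $\bigoh(t)$ vertices of $W_1\cup\dots\cup W_4$ that arise from the elements $(x,c)$. Different threads are connected only through $W_5$, and at most $2\delta$ vertices of a thread have a neighbor in $W_5$. In a decomposition of the graph of the system, replace $x$ by a chain of these vertices, and hang the rest of its thread below them as a separate branch. Add each vertex of $W_5$ as a leaf below its lower neighbor. The resulting height is $\bigoh(\delta\kappa+t+h)$.

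\paragraph{From a Solution to a Layout.}
Place the classes in the order $W_0,\dots,W_6$, and within each class place the $\mu$ copies one after another. Within a copy, order $W_2$ and $W_4$ by the solution, and order $W_1,W_3,W_5$ lexicographically. As the relations are monotone, no two edges of one bundle nest. Put the bundles $02,14,25,46$ into the first queue, and $12,23,34,45$ into the second. In each queue, the left classes of the bundles are strictly increasing, and so are the right classes. Hence no two edges of a queue nest.

Each $W_i$ now has $2h-b_i$ unused slots. We give one to each of its anchors, treating the anchor as a new class and its edges as a new bundle. For a slot directed to the right in queue $q$, consider $W_i$ and the right classes of all bundles of queue $q$ that start before $W_i$. Place the anchor directly after the last of these classes. It then precedes the right class of every bundle of queue $q$ that starts after $W_i$, so the left and right classes remain strictly increasing. Slots directed to the left are symmetric. We obtain an $h$-queue layout of $G$.

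\paragraph{From a Layout to a Solution.}
Take an $h$-queue layout of $G$. Call a copy of $W$ \emph{uniform} if, for all $i\in\{2,4\}$ and $j\in\{1,3,5\}$, the edges between $W_i$ and $W_j$ all have the same slot at their ends in $W_i$.

In a uniform copy, consider two pairs $(x,y),(x',y')$ of one of the three relations, with $x\prec x'$. Applying~\eqref{eq:mono} twice gives $\bar y\preceq\bar y'$. For the identity relation, this shows that $W_2$ and $W_4$ are ordered alike. For $R_1^*$ and $R_2^*$, it then shows that this order is a solution. It remains to prove that some copy is uniform.

Suppose that none is. In each copy choose a small connected subgraph $K$, which we describe for a violation with $i=2$; the case $i=4$ is symmetric. It consists of two edges between $W_2$ and $W_j$ with different slots, one edge from $W_2$ to each of the other two classes among $W_1,W_3,W_5$, and the edges from $o$ to the ends of these four edges in $W_2$. It has at most nine vertices. So the number of possibilities for $K$, together with the classes of its vertices and the slots of its edges and anchor edges, depends only on $h$. If $\mu$ exceeds twice this number, three of the subgraphs are parallel copies. We now apply Lemma~\ref{lem:close} to them repeatedly.

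The $2h-1$ anchor edges at $o$ have distinct slots, and no other edge at $o$ uses one of them. So all edges from $o$ to $W_2$ in $K$ have the same slot, and the vertices of $K$ in $W_2$ are pairwise close. The $2h-4$ anchor edges at one of these vertices have distinct slots, which no edge of $K$ uses at any of these vertices. Four slots remain for five edges: the four chosen edges and one edge to $o$. Two of the five thus have the same slot at their ends in $W_2$.

These are not the two edges to $W_j$. So their other ends $u,v$ are close and lie in different classes among $W_0,W_1,W_3,W_5$. Each of $u$ and $v$ has at least $2h-2$ anchors, and they have none in common. These anchor edges and the edge from $u$ to $W_2$ need pairwise distinct slots. Hence $4h-3\le 2h$, which is false for $h\ge2$.\qed

\section{Conclusions and Open Problems}

Up to a constant factor in $k$, the optimal dependence of $h$-\qnp\ on the treedepth $k$ is doubly exponential for $h=1$ and Ackermannian for every $h\ge2$. The lower bounds assume ETH and $\mathrm P\neq\mathrm{NP}$, respectively. The gap between one queue and two also has an unconditional form.

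\begin{corollary}
Consider the subgraph-minimal graphs of treedepth at most $k$ and queue number greater than $h$. For $h=1$ they have at most $2^{\bigoh(k^2)}$ vertices. For each fixed $h\ge2$ and large $k$, their maximum number of vertices is $\Ack(\Theta(k))$.
\end{corollary}
\begin{proof}
The upper bounds are the size of $G^*$ in Section~\ref{sec:one} and the size of the witness of the root in Section~\ref{sec:many}. For the lower bound, modify the system of Lemma~\ref{lem:system} by giving $\phi$ exactly $N+1$ cells, separated by $\rel{Sep}_1$, and no bins or items. By Lemmas~\ref{lem:ruler} and~\ref{lem:amplify} it has no solution, whereas with $N$ cells it has one. The graph from Lemma~\ref{lem:encode} thus has treedepth $\bigoh(\alpha(N))$ and queue number greater than $h$. In each copy of $W$, a subgraph on at most $N$ vertices misses all vertices arising from some cell. The cells are interchangeable, so this subgraph is contained in the graph built for $N$ cells and has an $h$-queue layout.\qed
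\end{proof}

We close with three questions.
\begin{enumerate}
\item Can the bound $2^{\bigoh(k^2)}$ on the size of the minimal obstructions for one queue be lowered to $2^{\bigoh(k)}$?
\item Stack number, track number and twin-width are also fixed-parameter tractable with respect to treedepth~\cite{SNP}. Can Lemma~\ref{lem:system} be used to prove Ackermannian lower bounds for them?
\item The graphs of Lemma~\ref{lem:encode} are not planar. Does $2$-\qnp\ admit an elementary dependence on the treedepth for planar inputs?
\end{enumerate}

\end{document}
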